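\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\tfrac{\pi}{2}}

\title{A Computer-Free Proof of Stability and Uniqueness of Slow
Oscillations in Wright's Equation for $\alpha\ge 1.9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaquette, Lessard and Mischaikow showed, by a large computation in interval
arithmetic, that Wright's equation $y'(t)=-\alpha y(t-1)\{1+y(t)\}$ has exactly
one slowly oscillating periodic orbit for each $\alpha\in[1.9,6.0]$. We give a
proof that needs no computer and holds for all $\alpha\ge1.9$. By a theorem of
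Xie it is enough to show that every such orbit is stable. We first prove a single
a priori inequality: in logarithmic coordinates, the slope at an upward zero is
at most the mean slope over the preceding delay interval. We then use the adjoint
equation to deduce that all nontrivial Floquet multipliers lie inside the unit
circle. The numerical work consists of evaluating elementary functions at a few
points.
\end{abstract}

\begin{center}
{\bf\small Key words.} {\small Wright's Equation $\cdot$ Jones' Conjecture
$\cdot$ Floquet Multipliers $\cdot$ Adjoint Equation}
\end{center}

\section{Introduction}

The delay differential equation
\begin{equation}\label{eq:Wright}
y'(t)=-\alpha y(t-1)\{1+y(t)\}
\end{equation}
is named after Wright \cite{Wright}, who found that it sustains oscillations when
$\alpha>\pp$. We are concerned with periodic solutions of the following kind.

\begin{definition}
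A solution $y$ of \eqref{eq:Wright} is a \emph{slowly oscillating periodic
solution (SOPS)} if there are $t_+,t_->1$ such that $y$ has period $t_++t_-$ and,
after a time translation, is positive on $(0,t_+)$ and negative on
$(t_+,t_++t_-)$.
\end{definition}

Jones proved that a SOPS exists for every $\alpha>\pp$ \cite{JonesE}, and
conjectured that it is unique up to translation \cite{JonesN}. Xie confirmed this
for $\alpha\ge5.67$ \cite{XieT}. Jaquette, Lessard and Mischaikow \cite{JLM}
treated $\alpha\in[1.9,6.0]$. They enclosed all SOPS with a branch and bound
algorithm and bounded the Floquet multipliers on each enclosure, which took 115
hours of computation. Jaquette \cite{Jaq}, building on \cite{BJ,Lessard}, then
settled the remaining range $(\pp,1.9]$, again by computer. Phase plane methods
\cite{KY,LN} describe how periodic orbits are nested, but we know of no earlier
proof of the theorem of \cite{JLM} that can be checked by hand. Our purpose is to
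give one.

\begin{theorem}\label{thm:main}
For every $\alpha\ge1.9$, and in particular for $\alpha\in[1.9,6.0]$, equation
\eqref{eq:Wright} has exactly one SOPS up to time translation. Its orbit is
asymptotically stable.
\end{theorem}

Call a SOPS \emph{linearly stable} if its Floquet multiplier $1$ is algebraically
simple and all its other multipliers have modulus less than $1$. This implies
orbital asymptotic stability \cite[Chapter 10]{HVL}. As in \cite{JLM}, the
starting point is Xie's reduction of uniqueness to stability.

\begin{theorem}[See \cite{XieT,Xie}]\label{thm:Xie}
Let $\alpha>\pp$. If all SOPS of \eqref{eq:Wright} are linearly stable, then there
is exactly one, up to time translation.
\end{theorem}

The stability itself is proved here from scratch. No estimate is imported from
\cite{JLM} or elsewhere.

A SOPS satisfies $y>-1$, because $1+y$ solves a linear homogeneous ordinary
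differential equation. Put $r=\alpha$ and $x(t)=\log(1+y(t/\alpha))$. Then
\begin{equation}\label{eq:x}
x'(t)=-f(x(t-r)),\qquad f(\xi)=e^\xi-1,
\end{equation}
and the multipliers are unchanged. From now on $x$ is a SOPS of \eqref{eq:x} with
period $L=q+\bar q$, positive on $(0,q)$ and negative on $(-\bar q,0)$, where
$q,\bar q>r$. The proof is organized around the numbers
\begin{equation}\label{eq:bpR}
b=-\min_{[-r,0]}x,\qquad p=1-e^{-b},\qquad R=R(b)=\frac{b}{1-e^{-b}} .
\end{equation}
Section \ref{sec:compare} compares the arcs of $x$ with an explicit family of
functions. Section \ref{sec:bound} proves that $R\ge r$ whenever $r\ge1.9$; this
one inequality replaces the branch and bound search. Section \ref{sec:Floquet}
derives linear stability from it, and Section \ref{sec:discussion} concludes the
proof of Theorem \ref{thm:main}. Two lemmas on functions of one variable are
checked in Appendix \ref{app}.

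Several of the tools are old. Integrating a one-sided linear bound over a delay
interval goes back to Wright \cite{Wright} and Jones \cite{JonesN}. Under the extra
hypothesis $\bar q\ge3r$, the inequality $R\ge r$ is the limit of Jones' recursive
bounds \cite[Theorem 3.4]{JonesN}, which are also used in \cite{JLM}; the point of
Section \ref{sec:bound} is to do without that hypothesis. Lemma \ref{lem:cone} rests
on the positivity of the second exterior power of the linearized flow, a special
case of a theorem of Mallet-Paret and Nussbaum \cite{MPN}. Formula
\eqref{eq:pairing} is the classical bilinear form of the adjoint theory \cite{HVL}.

\section{A Comparison Approach}\label{sec:compare}

Let $\theta=\bar q-r>0$. By \eqref{eq:x}, $x'$ is positive on $(-\theta,r)$ and
negative on $(r,q+r)$. We write
\[
M=\max x=x(r),\qquad -m=\min x=x(-\theta)=x(q+r),\qquad P=f(M).
\]
Then
\begin{equation}\label{eq:basic}
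-P\le x'<1\ \text{ on }\R,\qquad x'\le p\ \text{ on }[0,r],\qquad
M+m=\int_0^qf(x)\,dt .
\end{equation}
The function $R(b)=\frac b2+\frac b2\coth\frac b2$ is increasing and convex, with
$R(0)=1$ and $R'(0)=\frac12$, and $R(b)-b$ is positive and decreasing.

For $H,k>0$ define
\[
F(\sigma)=e^\sigma-1-\sigma,\qquad \varphi_{H,k}(s)=H-\frac{F(ks)}k,\qquad
A^\pm(H,k)=\int_{\pm s>0}f\big(\max\{\varphi_{H,k}(s),0\}\big)\,ds .
\]
The function $\varphi_{H,k}$ is concave with maximum $H$ at $s=0$. We estimate
$A^\pm$ in terms of
\begin{equation}\label{eq:h}
h(H)=\int_0^1f\big(H(1-s^2)\big)\,ds
=\tfrac23H+\tfrac4{15}H^2+\tfrac8{105}H^3+\tfrac{16}{945}H^4
+\tfrac{32}{10395}H^5+\cdots .
\end{equation}
The ratios of the Taylor coefficients of $h$ to those of $f$ are positive and
decreasing, so $h/f$ is decreasing. Since $h(1.4)>1.73$ and $f(1.4)<3.06$,
\begin{equation}\label{eq:hf}
0.56f(H)\le h(H)\le\tfrac23f(H)\qquad\text{for }0<H\le1.4 .
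\end{equation}

\begin{lemma}\label{lem:bump}
For $d>0$, the solutions $s_-<0<s_+$ of $\varphi_{H,k}(s)=H-d$ satisfy
$|s_\pm|\ge\sqrt{2d/k}\mp d/3$. Consequently
\[
A^\pm(H,k)\ge\sqrt{2H/k}\;h(H)\mp\tfrac13F(H).
\]
\end{lemma}

\begin{proof}
We use the bound $(1-\sigma/3)F(\sigma)\le\sigma^2/2$, familiar from Bernstein's
inequality. It holds on $\R$ because the difference of the two sides has a critical
zero at $0$ and second derivative $e^\sigma F(-\sigma)/3\ge0$. With $\sigma=ks_\pm$
it gives $(s_\pm+d/3)^2\ge2d/k+d^2/9$, whence the first claim. Integrating over
level sets,
\[
A^\pm(H,k)\ge\int_0^He^\xi\Big(\sqrt{2(H-\xi)/k}\mp\tfrac13(H-\xi)\Big)d\xi
=\sqrt{2H/k}\;h(H)\mp\tfrac13F(H).\qedhere
\]
\end{proof}

For $0<\beta\le m$, let $\ell(\beta)$ be the length of the interval
$\{t\in[-\bar q,0]:x(t)\le-\beta\}$.

\begin{lemma}\label{lem:arcs}
Every SOPS has the following properties.
\begin{enumerate}
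\item[(a)] $x(r+s)\ge\varphi_{M,p}(s)$ for $s\ge0$.
\item[(b)] $M+m\ge\sqrt{8M}\,h(M)$.
\item[(c)] $\ell(\beta)\ge\sqrt{8(m-\beta)/P}$ and $\ell(\beta)\ge(m-\beta)(1+1/P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $x(r+s)=M-\int_0^sf(x)\,dt$. By \eqref{eq:basic}, $x(t)\le pt$ on $[0,r]$,
and hence for all $t\ge0$. This gives (a). Likewise $x(t)\le t$ for $t\ge0$ and
$x(t)\ge t$ for $t\le0$, so $x(r+s)\ge\varphi_{M,1}(s)$ for all $s$. Thus
$M+m\ge A^-(M,1)+A^+(M,1)$, which gives (b).

In the same way, $x'\ge-P$ and $x(q)=0$ give, for all $s$,
\[
-x(q+r+s)=m+\int_0^sf(x(q+t))\,dt\ge m+\int_0^sf(-Pt)\,dt=\varphi_{m,P}(-s).
\]
The first part of (c) now follows from Lemma \ref{lem:bump}. The second follows
from $-P\le x'<1$.
\end{proof}

\begin{lemma}\label{lem:shape}
\begin{enumerate}
\item[(a)] If $\theta>r$, then $x(-r)=-b$ and $x(t)\le\min\{p,b/r\}\,t$ on $[-r,0]$.
\item[(b)] If $\theta\le r$, then $b=m$ and $R<\theta$. Moreover
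$x(t)\le bt/\theta$ on $[-\theta,0]$, and $x'\ge b/\theta$ on $[0,r-\theta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $x$ increases on $[-r,0]$, so $x(-r)=-b$ and $x'(0)=p$. Let
$\kappa=\min\{p,b/r\}$. Since $[-2r,-r]\subset[-\bar q,0]$, where the sublevel sets
of $x$ are intervals, the set $\{t\in[-r,0]:x'(t)\ge\kappa\}$ is an interval, and it
contains $0$. So $x(t)-\kappa t$ takes its maximum over $[-r,0]$ at an endpoint,
where it is at most $0$.

(b) Here $-\theta\in[-r,0]$, so $b=m$ and $x'\le p$ everywhere. Hence
$b=\int_{-\theta}^0x'<\theta p$. Since $x$ decreases on $[-\bar q,-\theta]$, the
derivative $x'$ increases on $[-\theta,r-\theta]$. The other claims follow from
this convexity.
\end{proof}

\section{An A Priori Bound on SOPS to Wright's Equation}\label{sec:bound}

\begin{proposition}\label{prop:key}
If $r\ge1.9$, then every SOPS of \eqref{eq:x} satisfies $R\ge r$.
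\end{proposition}

We argue by contradiction, following $x$ once around its orbit. Lemma
\ref{lem:shape} forces a large positive arc. By \eqref{eq:basic} the next minimum
is then deep, and the arc around it is so wide that $b$ would have to be larger
than it is.

\emph{Until the end of the proof of Proposition \ref{prop:key}, assume that
$r\ge1.9$ and $R<r$.} Put $D=m-b\ge0$. The following quantities depend on $b$ alone:
\begin{equation}\label{eq:defs}
\begin{gathered}
T=\max\{1.9,R\},\qquad H=T(1-1/R)=TF(-b)/b,\qquad Q=f(H),\\
W_-=\sqrt{2HT/b},\qquad W_+=\sqrt{2H/p},\qquad D_0=(W_-+W_+)\,h(H)-H-b .
\end{gathered}
\end{equation}
Note that $T\le r$ and $R-1\le H\le Tb/2$; in particular $W_-\le T$. The next three
lemmas treat the rise of $x$, its fall, and its negative arc.

\begin{lemma}\label{lem:rise}
We have $M\ge H$ and $\int_0^rf(x)\,dt\ge cW_-h(H)+\frac13F(H)$, where $c=1$ if
$\theta\ge T$ and $c=\sqrt{11/12}$ if $\theta<T$. In the latter case $R<1.9$.
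\end{lemma}

\begin{proof}
Let $S=\min\{\theta,r\}$ and $\kappa=b/S$. In both cases of Lemma \ref{lem:shape}
we have $R<S$, that is $\kappa<p$, and $x(t)\le\kappa t$ on $[-S,0]$. Therefore
\[
x'(r-s)\ge1-e^{-\kappa s}\quad(0\le s\le S),\qquad
x'(r-s)\ge\kappa\quad(S\le s\le r).
\]
Put $H_1=S(1-1/R)+(r-S)\kappa$. The function $\varphi_{H_1,\kappa}(-s)$ equals
$(r-S)\kappa$ at $s=S$. Its derivative is $-(1-e^{-\kappa s})$, which is less than
$-\kappa$ for $s\ge S$. Integrating from $x(0)=0$ thus gives
$x(r-s)\ge\varphi_{H_1,\kappa}(-s)$ for $0\le s\le r$. In particular $M\ge H_1$ and
$\varphi_{H_1,\kappa}(-r)\le0$, so
\[
\int_0^rf(x)\,dt\ge A^-(H_1,\kappa)\ge\sqrt{2H_1S/b}\;h(H_1)+\tfrac13F(H_1).
\]
If $\theta\ge T$, then $S\ge T$ and $H_1\ge H$, and we are done.

Otherwise $R<S<T$, so $T=1.9$ and $H<b$. With $\rho=S/T<1$,
\[
H_1\ge\rho H+\frac{1-\rho}\rho\,b\ge\Big(1+\frac{(1-\rho)^2}\rho\Big)H\ge H .
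\]
Hence $\rho(H_1/H)^3\ge\rho+3(1-\rho)^2\ge\frac{11}{12}$. The claim follows because
$h(H_1)\ge(H_1/H)\,h(H)$.
\end{proof}

\begin{lemma}\label{lem:fall}
Suppose $H\le1.4$, and let $\gamma=\frac18\min\{R,1.9\}^2$. Then
\[
\int_r^qf(x)\,dt-M\ge W_+h(H)-\tfrac13F(H)-H+\gamma(P-Q).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the positive zero of $\varphi_{H,p}$, and let
$I=\int_0^\tau e^{\varphi_{H,p}}ds=\tau+A^+(H,p)$. By Lemma \ref{lem:arcs}(a),
$x(r+s)\ge\varphi_{H,p}(s)+M-H$. Since $0\le M-H\le e^{M-H}-1=(P-Q)/(1+Q)$,
\[
\int_r^qf(x)\,dt-M\ge A^+(H,p)+(e^{M-H}-1)I-M\ge A^+(H,p)-H+\frac{I-1}{1+Q}(P-Q).
\]
By Lemma \ref{lem:bump} it remains to show that $(I-1)/(1+Q)\ge\gamma$. That lemma
and \eqref{eq:hf} give $I\ge W_+(1+0.56Q)-Q/3$, so
\[
\frac{I-1}{1+Q}\ge\min\{W_+-1,\ 0.56W_+-\tfrac13\}.
\]
Now $W_+^2\ge3.8(R-1)/b$, and $(R-1)/b$ increases with $b$, from $\frac12$ at $b=0$
to $0.581\ldots$ at $b=1$. If $b\le1$, then $W_+\ge1.37$, the minimum is at least
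$0.37$, and $\gamma\le1.6^2/8=0.32$. If $b\ge1$, then $W_+\ge1.48$, the minimum is at
least $0.48$, and $\gamma<0.46$.
\end{proof}

For the negative arc we use a function that is increasing in both of its arguments:
\begin{equation}\label{eq:Gamma}
\Gamma(P,D)=\sqrt{8P}\int_0^De^{-\xi}\sqrt{D-\xi}\,d\xi
\ \ge\ \tfrac23\sqrt{8P}\,D^{3/2}e^{-2D/5}.
\end{equation}
The lower bound is Jensen's inequality for the weight $\sqrt{D-\xi}$.

\begin{lemma}\label{lem:trough}
If $D>0$, then $D(1+1/P)<R$, the number $u=PR-\sqrt{8PD}$ is positive, and
$\Gamma(P,D)\le F(u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shape}, $\theta>r$ and $x(-r)=-b$. As $x\le0$ on $[-2r,-r]$ and
$R<r$,
\[
R(1-e^{-b})=x(0)-x(-r)=\int_{-2r}^{-r}(1-e^x)\,dt\ge\int_{-r-R}^{-r}(1-e^x)\,dt .
\]
That is, $\int_{-r-R}^{-r}(e^{x+b}-1)\,dt\ge0$. With $\ell=\ell(b)$, the integrand is
negative on $(-r-\ell,-r)$. So $\ell<R$, and Lemma \ref{lem:arcs}(c) gives the first
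two claims and $P(R-\ell)\le u$. Finally $x(-r-\ell-s)+b\le Ps$ for $s\ge0$, so
\[
\frac{\Gamma(P,D)}P\le\int_0^De^{-\xi}\ell(b+\xi)\,d\xi
=\int_{-r-\ell}^{-r}(1-e^{x+b})\,dt
\le\int_{-r-R}^{-r-\ell}(e^{x+b}-1)\,dt\le\frac{F(u)}P.\qedhere
\]
\end{proof}

We also need lower bounds for the explicit function $D_0$. They are verified in
Appendix \ref{app}.

\begin{lemma}\label{lem:num1}
\begin{enumerate}
\item[(a)] If $R\le1.9$, then $H\le0.9$, and $\lambda=\sqrt{0.61+1.42H}$ satisfies
$D_0\ge Q\lambda^2/8$ and $R\le\lambda+0.33\lambda^{3/2}$.
\item[(b)] If $R=1.9+\delta$ with $0\le\delta\le0.5$, then
$D_0\ge0.349+2.67\delta+1.25\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose first that $M\ge1.4$. Since $h(M)/M$ increases and $h(1.4)>1.73$, we have
$\sqrt{8M}\,h(M)\ge4.1M$. Also $b<R\le H+1\le M+1$. Lemma \ref{lem:arcs}(b) gives
\[
D\ge2.1M-1>(M+1)(1-e^{-M})\ge\frac R{1+1/P}.
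\]
The middle inequality holds at $M=1.4$, and the difference of its two sides has
derivative $1.1-Me^{-M}>0$. This contradicts Lemma \ref{lem:trough}.

Hence $H\le M<1.4$, $R<2.4$ and $P<3.06$. Adding Lemmas \ref{lem:rise} and
\ref{lem:fall} and using \eqref{eq:basic},
\[
D\ge D_0-(1-c)W_-h(H)+\gamma(P-Q).
\]
By Lemma \ref{lem:num1}, $D_0>0$. If $c<1$, then $R<1.9$ and
\[
(1-c)W_-h(H)\le0.043\cdot1.9\cdot\tfrac23Q<0.61Q/8\le D_0 .
\]
So $D>0$ in any case. By Lemma \ref{lem:shape}(b), $\theta>r$. Thus $c=1$ and
\begin{equation}\label{eq:D}
D\ge D_0+\gamma(P-Q).
\end{equation}
We show that $F(u)<\Gamma(P,D)$, contradicting Lemma \ref{lem:trough}. We use
$F(0.78)=0.40147\ldots<0.66\cdot0.78^2$, which implies $F(u)\le0.66u^2$ on
$[0,0.78]$.

\medskip\noindent\emph{Case $R\le1.9$.} By \eqref{eq:D}, Lemma \ref{lem:num1}(a) and
the Cauchy--Schwarz inequality,
\[
8PD\ge\big(Q+(P-Q)\big)\big(Q\lambda^2+(P-Q)R^2\big)\ge\big(Q\lambda+(P-Q)R\big)^2 .
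\]
Since $Q<1.46$ and $\lambda^2\le1.888$, this gives
$u\le Q(R-\lambda)\le0.33Q\lambda^{3/2}<0.78$. By \eqref{eq:Gamma},
\[
F(u)<0.072\,Q^2\lambda^3<\tfrac1{12}e^{-0.138}Q^2\lambda^3
\le\Gamma(Q,Q\lambda^2/8)\le\Gamma(P,D).
\]

\noindent\emph{Case $R=1.9+\delta$ with $0<\delta<0.5$.} Here $H=0.9+\delta$ and
$\gamma=0.45125$. As $e^\delta\le1+\delta+0.6\delta^2$, we have
$1.459<Q\le1.46+2.46\delta+1.48\delta^2$. By \eqref{eq:D} and Lemma
\ref{lem:num1}(b),
\[
D-\tfrac18PR^2\ge D_0-\gamma Q-3.06(0.475\delta+0.125\delta^2)
\ge D_0-(0.659+2.57\delta+1.06\delta^2)\ge-0.31 .
\]
Since $0.195R-0.78^2/(8P)>0.31$, it follows that $8PD\ge(PR-0.78)^2$, so $u\le0.78$.
Then
\[
F(u)<0.402<0.408<\Gamma(1.459,\,0.349)\le\Gamma(P,D).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:key}
If $r\ge1.9$, then every SOPS satisfies $\theta>r$, $x(-r)=-b$, $b>1.457$ and
\[
\eta:=1-\int_{-r}^0e^x\,dt=M+1-r\ge0 .
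\]
\end{corollary}

\begin{proof}
Since $R\ge r$, Lemma \ref{lem:shape} gives $\theta>r$, $x(-r)=-b$ and $x(t)\le pt$
on $[-r,0]$. As $pr\le b$, we get $\int_{-r}^0e^x\le(1-e^{-pr})/p\le1$. The two
expressions for $\eta$ agree by \eqref{eq:x}. Lastly, $R(1.457)<1.9$.
\end{proof}

\section{Estimating the Floquet Multipliers}\label{sec:Floquet}

Throughout this section $r\ge1.9$. Write $a=e^x$ and $v=x'$, so that
$v(t)=1-a(t-r)$. The linearization of \eqref{eq:x} along $x$ is
\begin{equation}\label{eq:lin}
z'(t)=-a(t-r)z(t-r).
\end{equation}
The function $v$ solves \eqref{eq:lin}, and $v>0$ on $[-r,0]$ because $\theta>r$. We
measure a solution $z$ at the times $Z+r$, where $Z$ is a zero of $x$. There $v$
vanishes, so the measurement does not change when a multiple of $v$ is added to $z$.
Call a real solution $z$ on $[-r,\infty)$ \emph{ordered} if $z/v$ is nondecreasing on
the initial interval $[-r,0]$.

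\begin{lemma}\label{lem:cone}
Let $z$ be ordered and let $Z\ge0$ be a zero of $x$. Then $\tilde z=z-z(Z)v/v(Z)$ is
monotone on $[Z,Z+r]$, and $z(Z+r)v(Z)\ge0$.
\end{lemma}

\begin{proof}
Let $V(t,s)=z(t)v(s)-z(s)v(t)$ for $-r\le s\le t\le s+r$. Then $V(s,s)=0$, and
\[
\partial_tV(t,s)=a(t-r)V(s,t-r)\qquad(t>0).
\]
By hypothesis $V\ge0$ for $t\le0$. If $V\ge0$ for $t\le t_0$, where $t_0\ge0$, then
integrating in $t$ gives $V(t,s)\ge0$ for $t\le t_0+r$, first when $s\le t_0$ and then
when $s>t_0$. So $V\ge0$ throughout.

Now $v(Z)\tilde z(s)=-V(Z,s)\le0$ on $[Z-r,Z]$. By \eqref{eq:lin}, $v(Z)\tilde z$ is
nondecreasing on $[Z,Z+r]$, from $0$ to $v(Z)z(Z+r)$.
\end{proof}

Given consecutive zeros $Z<Z'$ of $x$, define a continuous function $w$ on
$(-\infty,Z'+r]$ by solving the adjoint equation backwards:
\[
w=1\ \text{ on }[Z',Z'+r],\qquad w'(t)=a(t)w(t+r)\ \text{ for }t<Z' .
\]
If $z$ satisfies \eqref{eq:lin} on $(t,Z'+r)$, then
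\begin{equation}\label{eq:pairing}
z(Z'+r)=w(t)z(t)-\int_{t-r}^tw'(s)z(s)\,ds .
\end{equation}
Indeed, the right side has derivative zero, and equality holds at $t=Z'+r$.

\begin{lemma}\label{lem:adjoint}
The function $w$ has a last zero $\zeta$, and $Z+r<\zeta<Z'$. Put
\[
U=-w(\zeta-r)=\int_{\zeta-r}^\zeta a(s)w(s+r)\,ds .
\]
If $Z\ge0$, then $|z(Z'+r)|\le U|z(Z+r)|$ for every ordered solution $z$.
\end{lemma}

\begin{proof}
Take $z=v$ in \eqref{eq:pairing}, so that the left side is $0$. If $w$ were positive
on $(Z+r,Z']$, then $w'v$ would have a fixed strict sign on $(Z,Z+r)$. This
contradicts \eqref{eq:pairing} at $t=Z+r$. So $\zeta$ exists and lies in $(Z+r,Z')$.

Next, $w'>0$ on $(\zeta-r,Z')$. By \eqref{eq:pairing} at $t=\zeta$, the function $v$
changes sign in $(\zeta-r,\zeta)$, so $\zeta-r<Z+r$. Thus
$[Z,Z+r]\subset[\zeta-2r,\zeta]$. Since $w<0$ on $[\zeta-r,\zeta)$, it decreases on
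$[\zeta-2r,\zeta-r]$. Hence $w\ge-U$ on $[Z,Z+r]$.

Apply \eqref{eq:pairing} to $\tilde z$ at $t=Z+r$ and integrate by parts. This gives
$z(Z'+r)=\int_Z^{Z+r}w\tilde z'\,ds$. By Lemma \ref{lem:cone}, $z(Z'+r)$ and
$\tilde z'$ have opposite signs, so
$|z(Z'+r)|=\int_Z^{Z+r}(-w)|\tilde z'|\,ds\le U|z(Z+r)|$.
\end{proof}

By periodicity $U$ takes only two values: $U_+$ for $(Z,Z')=(0,q)$, and $U_-$ for
$(Z,Z')=(-\bar q,0)$.

\begin{lemma}\label{lem:plus}
We have $U_+\le r+m-\frac12+\log(1+P/2)$.
\end{lemma}

\begin{proof}
On $(q-r,q)$ we have $w'=a\ge1$, so $\zeta\ge q-1>q-r$ and $w'\,dt$ is a probability
measure on $[\zeta,q]$. By \eqref{eq:x}, $\int_{q-r}^qa\,dt=r+m$. Splitting the
integral for $U_+$ at $q-r$ and integrating by parts,
\[
U_+=\int_{q-r}^\zeta a\,dt+\int_\zeta^q(1-v)w\,dt
=r+m-1+\int_\zeta^qw\,dt+\int_\zeta^qxw'\,dt .
\]
Here $\int_\zeta^qw\le\int_\zeta^qww'=\frac12$. By Jensen's inequality and $-v\le P$,
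\[
\exp\int_\zeta^qxw'\,dt\le\int_\zeta^qaw'\,dt=1-\int_\zeta^qv\,ww'\,dt\le1+P/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:minus}
There is a number $\beta\ge b$ such that
\[
U_-\le e^{-\beta}(1-\eta e^b)\qquad\text{and}\qquad m\le\beta+\min\{Pr^2/8,\,r\}.
\]
\end{lemma}

\begin{proof}
The function $w$ increases on $[-r,0]$, and $w(-r)=\eta\ge0$. So
$-\theta<\zeta\le-r$. As $x$ increases on this range, $\beta:=-x(\zeta)\ge b$.

For $t<0$, formula \eqref{eq:pairing} with $z=v$ reads
$w(t)v(t)=\int_{t-r}^ta'(s)w(s+r)\,ds$. Integrating by parts and using
$v(t)+a(t-r)=1$, we obtain
\begin{equation}\label{eq:identity}
w'(t)-w(t)=\int_{t-r}^ta(s)w'(s+r)\,ds .
\end{equation}
Since $w'\ge0$ on $(\zeta,r)$, it follows that $w\le w'$ on $[\zeta,0)$. Using this,
and then \eqref{eq:identity} at $t=\zeta$,
\begin{equation}\label{eq:Uminus}
U_-\le\int_{\zeta-r}^\zeta a(s)w'(s+r)\,ds=w'(\zeta)=e^{-\beta}w(\zeta+r).
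\end{equation}
The first claim follows, because
\[
\eta=\int_\zeta^{-r}a(s)w(s+r)\,ds\le e^{-b}\int_{\zeta+r}^0w'\,dt
=e^{-b}\big(1-w(\zeta+r)\big).
\]

The equalities in \eqref{eq:Uminus} say that $e^{-\beta}$ is the mean of $a$ over
$[\zeta-r,\zeta]$ for the positive weight $w'(s+r)$. As $a$ is not constant there,
$x>-\beta$ somewhere in this interval. Hence $\ell(\beta)<r$, and Lemma
\ref{lem:arcs}(c) gives the second claim.
\end{proof}

To multiply the two bounds we need one more inequality, also verified in Appendix
\ref{app}.

\begin{lemma}\label{lem:num2}
If $b\ge1.457$ and $N=f(R-1)$, then
\[
b+R-\tfrac12+\log(1+N/2)+\min\{NR^2/8,\,R\}<e^b .
\]
\end{lemma}

\begin{theorem}\label{thm:stable}
If $r\ge1.9$, then every SOPS of \eqref{eq:x} is linearly stable. Its nontrivial
Floquet multipliers have modulus at most $U_+U_-<1$.
\end{theorem}

\begin{proof}
Let $K=r-\frac12+\log(1+P/2)+\min\{Pr^2/8,r\}>1$. The function $(K+\beta)e^{-\beta}$
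decreases for $\beta\ge0$, and $1-\eta e^b\le1-2\eta\le e^{-2\eta}$. So Lemmas
\ref{lem:plus} and \ref{lem:minus} give
\[
U_+U_-\le(K+b)\,e^{-b-2\eta}.
\]
Since $r\le R$ and $N\ge1$, we have $P=e^{r-1+\eta}-1\le(N+1)e^\eta-1\le Ne^{2\eta}$.
Hence $K+b$ is at most $e^{2\eta}$ times the left side in Lemma \ref{lem:num2}.
Therefore $\mu:=U_+U_-<1$.

Let $z$ be ordered. By Lemmas \ref{lem:cone} and \ref{lem:adjoint}, the distance in
$C[0,r]$ from $z(nL+\cdot)$ to the line $\C v$ is at most
$|z(nL+r)|\le\mu^n|z(r)|$. Since $v>0$ on $[-r,0]$, every solution with $C^1$ initial
data is a linear combination of ordered ones. So for these solutions too the distance
is $O(\mu^n)$.

The monodromy operator on $C([-r,0],\C)$ is compact, fixes $v$, and takes values in
$C^1$. Let $\nu\ne0$ be an eigenvalue of the operator it induces modulo $\C v$. Then
there is a solution $z\notin\C v$ with $C^1$ initial data such that
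$z(nL+\cdot)-\nu^nz\in\C v$ for all $n\ge0$. Its restriction to $[0,r]$ is not in
$\C v$, because this restriction determines the initial data through \eqref{eq:lin}.
Hence $|\nu|^n=O(\mu^n)$. The induced operator thus has spectral radius at most
$\mu$, which is the assertion.
\end{proof}

\section{Discussion}\label{sec:discussion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha\ge1.9$. By Theorem \ref{thm:stable} with $r=\alpha$, every SOPS of
\eqref{eq:Wright} is linearly stable, and so its orbit is asymptotically stable. By
Theorem \ref{thm:Xie} there is exactly one, up to time translation.
\end{proof}

The argument needs no upper bound on $q$, $\bar q$ or the period. The exponential
growth of the period with $\alpha$, which limits the computation in \cite{JLM},
therefore plays no role, and the range $\alpha\ge5.67$ of \cite{XieT} needs no
separate asymptotic analysis. At the other end, the estimates of Section
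\ref{sec:bound} have little room to spare at $r=1.9$. We make no claim about
$\alpha\in(\pp,1.9)$, where the only proof of uniqueness that we know is the
computer-assisted one of \cite{Jaq}.

\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{BJ} J.~B. van den Berg and J.~Jaquette, A proof of Wright's conjecture,
\emph{J. Differential Equations} 264 (2018), 7412--7462.
\bibitem{HVL} J.~K. Hale and S.~M. Verduyn Lunel, \emph{Introduction to Functional
Differential Equations}, Springer, 1993.
\bibitem{Jaq} J.~Jaquette, A proof of Jones' conjecture, \emph{J. Differential
Equations} 266 (2019), 3818--3859.
\bibitem{JLM} J.~Jaquette, J.-P. Lessard and K.~Mischaikow, Stability and uniqueness
of slowly oscillating periodic solutions to Wright's equation, \emph{J. Differential
Equations} 263 (2017), 7263--7286; arXiv:1705.02432.
\bibitem{JonesE} G.~S. Jones, The existence of periodic solutions of
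$f'(x)=-\alpha f(x-1)\{1+f(x)\}$, \emph{J. Math. Anal. Appl.} 5 (1962), 435--450.
\bibitem{JonesN} G.~S. Jones, On the nonlinear differential-difference equation
$f'(x)=-\alpha f(x-1)\{1+f(x)\}$, \emph{J. Math. Anal. Appl.} 4 (1962), 440--469.
\bibitem{KY} J.~L. Kaplan and J.~A. Yorke, On the stability of a periodic solution of
a differential delay equation, \emph{SIAM J. Math. Anal.} 6 (1975), 268--282.
\bibitem{Lessard} J.-P. Lessard, Recent advances about the uniqueness of the slowly
oscillating periodic solutions of Wright's equation, \emph{J. Differential Equations}
248 (2010), 992--1016.
\bibitem{LN} A.~L\'opez-Nieto, Periodicity in delayed self-regulation is a
predator-prey process, arXiv:2506.07660 (2025).
\bibitem{MPN} J.~Mallet-Paret and R.~D. Nussbaum, Tensor products, positive linear
operators, and delay-differential equations, \emph{J. Dynam. Differential Equations}
25 (2013), 843--905.
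\bibitem{Wright} E.~M. Wright, A non-linear difference-differential equation,
\emph{J. Reine Angew. Math.} 194 (1955), 66--87.
\bibitem{XieT} X.~Xie, \emph{Uniqueness and stability of slowly oscillating periodic
solutions of differential delay equations}, Ph.D. thesis, Rutgers University, 1991.
\bibitem{Xie} X.~Xie, Uniqueness and stability of slowly oscillating periodic
solutions of delay equations with unbounded nonlinearity, \emph{J. Differential
Equations} 103 (1993), 350--374.
\end{thebibliography}
\end{footnotesize}

\appendix
\section{Appendix: Numerical Considerations}\label{app}

Both remaining lemmas concern explicit functions of $b$. Monotonicity or convexity
reduces each inequality to the endpoints of an interval.

\begin{proof}[Proof of Lemma \ref{lem:num1}(a)]
Here $T=1.9$, $H\in(0,0.9]$ and $R=1.9/(1.9-H)$. Also $b<1.458$, since
$R(1.458)=1.9001\ldots$.

The function $\lambda+0.33\lambda^{3/2}-R$ is concave in $H$. It equals $0.008\ldots$
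at $H=0$ and $0.005\ldots$ at $H=0.9$, which proves the bound on $R$. The bound on
$D_0$ takes three steps.
\begin{enumerate}
\item We claim that $H/b\ge0.95-0.37H$. Substituting $H=1.9(1-p/b)$, this is
equivalent to
\[
0\ge e^b(2-1.26b+0.26b^2)-(2+0.74b)
=\sum_{n\ge3}\big(2-1.26n+0.26n(n-1)\big)\frac{b^n}{n!}.
\]
Only the term $n=3$ is negative, so the sum divided by $b^3$ is increasing. At
$b=1.458$ the sum equals $3.0752\ldots-3.07892<0$.

\item Put $W=W_-+W_+$, $t=0.9-H$ and $\rho=\sqrt{1+t}$. By Step 1,
\[
W^2=\frac{2H}b\big(\sqrt{1.9}+\sqrt R\big)^2\ge1.9\,g,\qquad
g=(0.494+0.74\rho^2)(1+1/\rho)^2 .
\]
We have $g=4.936$ at $t=0$, and
\[
\frac{dg}{dt}=0.74+\frac{0.74}\rho-\frac{0.494}{\rho^3}-\frac{0.494}{\rho^4}
\ge0.74-\frac{0.248}\rho\ge0.492 .
\]
So $W^2\ge9.3784+0.9348t\ge(3.061+0.15t)^2$ for $t\in[0,0.9]$. That is,
$W\ge3.196-0.15H$.

\item Let $h_5$ be the sum of the five terms displayed in \eqref{eq:h}. By Steps 1
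and 2,
\[
\frac{D_0-Q\lambda^2/8}H\ge G(H):=(3.196-0.15H)\frac{h_5(H)}H
-\Big[1+\frac1{0.95-0.37H}+\frac{(0.61+1.42H)f(H)}{8H}\Big].
\]
The first term is a polynomial of degree five, whose coefficients of
$H^2,H^3,H^4,H^5$ are less than $0.21$, $0.05$, $0.01$, $0$. The bracket has positive
Taylor coefficients, and those of $H^2,H^3,H^4$ exceed $0.26$, $0.06$, $0.02$. So $G$
is concave on $[0,0.9]$. It is positive there because
\[
G(0)=2.1306\ldots-2.1288\ldots>0,\qquad G(0.9)=3.0081\ldots-3.0034\ldots>0.\qedhere
\]
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:num1}(b)]
Here $T=R$ and $H=0.9+\delta$. The function $R(b)$ is convex, with $R(1.458)>1.9$ and
$R'(1.458)>0.726>1/1.38$. Hence $b\le1.458+1.38\delta$, and
\[
(W_-+W_+)^2=\frac{8R(R-1)}b\ge\frac{8(1.9+\delta)(0.9+\delta)}{1.458+1.38\delta}
\ge(3.063+0.9\delta)^2 .
\]
For the last step, clear the denominator: the difference is then at least
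$1.4\delta-0.8\delta^2-1.2\delta^3\ge0$. The tangent to $h_5$ at $0.9$ gives
$h(H)\ge0.884+1.39\delta$. Therefore
\[
D_0\ge(3.063+0.9\delta)(0.884+1.39\delta)-2.358-2.38\delta
\ge0.349+2.67\delta+1.25\delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:num2}]
On $[1.457,2]$ replace the minimum by $NR^2/8$. The left side is then $b$ plus an
increasing convex function of $R$, so it is convex in $b$. Its values at the two
endpoints are less than $4.1$ and $6.5$. It thus lies strictly below the line
$4.48(b-\frac12)$, whose values there exceed $4.2$ and $6.7$. This line lies below
the tangent to $e^b$ at $b=\frac32$.

For $b\ge2$ replace the minimum by $R$. Since $R(2)=2.313\ldots$, we have
$R\le b+0.32$ and
\[
\log(1+N/2)=R-1+\log\tfrac12(1+e^{1-R})\le R-1.45 .
\]
The left side is then at most $b+3R-1.95\le4b-0.99$. This is less than $e^b$, because
$7.01<e^2$ and $e^b$ has slope greater than $4$ for $b\ge2$.
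\end{proof}

\end{document}
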